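\documentclass[11pt,letterpaper]{amsart}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Cancellation of singularities]{Cancellation of direct summands of isolated singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic $p>0$, and let $f,g,h$ be power series over $\K$ with finite Milnor numbers. Arnold's cancellation problem asks whether $g$ and $h$ are right equivalent whenever the direct sums $f\oplus g$ and $f\oplus h$ are. We settle this problem in characteristic $p$. The answer is negative for every $p$, already when $\mu(f)=p$. It is positive whenever $p$ does not divide $\mu(f)$. For arbitrary $f$ and $g$, the possible $h$ form finitely many equivalence classes, and the number of these classes is unbounded. We also prove that a singularity whose Milnor number is prime to $p$ has a unique decomposition into indecomposable summands.
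\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be an algebraically closed field and let $\m$ be the maximal ideal of $\K[[x_1,\cdots,x_n]]$. For $f\in\m^2$, let $J_f$ be the ideal generated by the partial derivatives of $f$. The dimension $\mu(f)$ of the Jacobian algebra
$$A_f=\K[[x_1,\cdots,x_n]]/J_f$$
is the Milnor number of $f$, and we call $f$ an \emph{isolated singularity} if $\mu(f)<\infty$. Two series in the same number of variables are \emph{right equivalent}, written $f\sim g$, if a formal change of coordinates takes one to the other. The \emph{direct sum} $f\oplus g$ is the series $f(x)+g(y)$, where $x$ and $y$ are disjoint sets of variables. In 1971, Sebastiani and Thom \cite{ST} proved that over $\C$ the vanishing cohomology of a direct sum is the tensor product of those of the summands. Over any field one has $A_{f\oplus g}=A_f\otimes A_g$, so $\mu(f\oplus g)=\mu(f)\mu(g)$.

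In 1975, Arnold \cite{Arn} asked whether a common summand can be cancelled, that is, whether
\begin{equation}\label{eq:cancel}
f\oplus g\sim f\oplus h\quad\Longrightarrow\quad g\sim h
\end{equation}
for isolated singularities $f,g,h$. The question was raised in characteristic zero. Our subject is the same question in characteristic $p>0$, where the theory of right equivalence has been developed in \cite{BGM}, \cite{GN} (see the survey \cite{Gre}). The earlier results closest to \eqref{eq:cancel} in this setting are the following:
\begin{itemize}
\item cancellation holds if $f$ is a nondegenerate quadratic form, by the uniqueness part of the splitting lemma (\cite{GP});
\item cancellation holds if $f,g,h$ are forms of the same degree $d$ with $3\leq d<p$ (\cite{Har});
\item cancellation holds for tensor products of finite-dimensional local algebras (\cite{Sak}, extending \cite{Hor}), so the left side of \eqref{eq:cancel} implies $A_g\cong A_h$.
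\end{itemize}
Over $\C$, the parallel problem for Cartesian products of analytic germs was solved in \cite{Eph} and \cite{HM}.

From now on $\K$ has characteristic $p>0$. Our first result shows that \eqref{eq:cancel} is false for every $p$.

\begin{thm}\label{thm:counter}
Let $r\geq1$ and $q=p^r$. Consider the isolated singularities
$$f=\sum_{i=1}^r\big(x_i^{q+1}+x_i^{p^i}\big),\qquad g=y^qz+yz^q,\qquad h_i=g+y^{p^i}\quad(1\leq i\leq r).$$
Then $f\oplus g\sim f\oplus h_i$ for every $i$, but $g,h_1,\cdots,h_r$ have pairwise different multiplicities. In particular, no two of them are right equivalent, or even define isomorphic plane curves.
\end{thm}

For $r=1$ we have $\mu(f)=p$. The next theorem shows that the Milnor number of $f$ is divisible by $p$ in every counterexample. It puts no condition on the Milnor numbers of $g$ and $h$, and $p$ may be small compared with all the degrees involved.

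\begin{thm}\label{thm:cancel}
Let $f,g,h$ be isolated singularities with $f\oplus g\sim f\oplus h$. If $p\nmid\mu(f)$, then $g\sim h$.
\end{thm}

With no hypothesis on $\mu(f)$, cancellation still holds up to a finite ambiguity. By Theorem \ref{thm:counter}, the size of this ambiguity is unbounded for each fixed $p$.

\begin{thm}\label{thm:finite}
An isolated singularity has only finitely many direct summands up to right equivalence. In particular, for any isolated singularities $f$ and $g$, the series $h$ with $f\oplus g\sim f\oplus h$ form finitely many right equivalence classes.
\end{thm}

We call a series in at least one variable \emph{indecomposable} if it is not right equivalent to a direct sum of two series, each in at least one variable.

\begin{thm}\label{thm:unique}
Let $F$ be an isolated singularity with $p\nmid\mu(F)$. Then $F\sim f_1\oplus\cdots\oplus f_s$ with all $f_i$ indecomposable, and the $f_i$ are unique up to order and right equivalence.
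\end{thm}

\begin{rem}
The hypothesis of Theorem \ref{thm:unique} cannot be dropped, since the series $f\oplus g$ of Theorem \ref{thm:counter} has at least $r+1$ different decompositions. In that example $h_i-g$ is a $p$-th power, so $J_g=J_{h_i}$ and Jacobian algebras cannot detect the failure of cancellation. Proposition \ref{prop:onevar} shows that $p$-th powers are the only obstruction when $f$ has one variable. We do not know whether this is so for every $f$.
\end{rem}

The proof of Theorem \ref{thm:cancel} is a fixed point argument. An equivalence between $f\oplus g$ and $f\oplus h$ gives a family of endomorphisms of $\Spec A_f$ parametrized by $\Spec A_g$. A fixed point of this family identifies $h$ with $g$ modulo $J_g^2$, which is enough. To find a fixed point we iterate the family, as one does when removing a common finite set from both sides of a bijection (see \cite{DC}). This reduces the problem to a family of automorphisms. Such a family can move the origin, as the translations of $\Spec\K[x]/(x^p)$ do, but a trace computation excludes this when the length is prime to $p$.

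\subsection*{AI disclosure}
This paper, including its proofs, was written by an AI system (Claude).

\section{Preliminaries}
This section collects the facts about finite local schemes and coordinate changes that we need. The letter $\m$ denotes the maximal ideal of whichever power series ring is under discussion. We allow the series $0$ in no variables. It has Milnor number $1$ and is neutral for $\oplus$.

\subsection{Fat points}
A \emph{fat point} is a scheme $Z=\Spec A$, where $A$ is a finite-dimensional local $\K$-algebra. We write $\ell(Z)=\dim_\K A$ for its length, $0$ for its reduced point and $T_0Z$ for its tangent space. A morphism is \emph{zero} if it factors through $0$. Images, fibres and intersections are always scheme-theoretic, and formulas involving points are read on points with values in any $\K$-algebra. The factors of a product $X_1\times X_2$ are identified with the closed subschemes $X_1\times0$ and $0\times X_2$.

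We use two consequences of Nakayama's lemma. First, a morphism of fat points that is injective on tangent spaces is a closed immersion. Second, for any morphism $\rho:Z\to R$ of fat points,
\begin{equation}\label{eq:length}
\ell(Z)\leq\ell(R)\cdot\ell(\rho^{-1}(0)).
\end{equation}

For an isolated singularity $f$, put $Z_f=\Spec A_f$. Then $Z_{f\oplus g}=Z_f\times Z_g$. By the chain rule, a right equivalence between two series induces an isomorphism between their fat points.

\subsection{Stable images}\label{sec:stable}
Let $u$ be an endomorphism of a fat point $W=\Spec C$, and let $\varphi=u^*$. By Fitting's lemma, for all large $N$,
\begin{equation}\label{eq:fitting}
C=\operatorname{im}\varphi^N\oplus\ker\varphi^N,
\end{equation}
where $\varphi$ is bijective on the first summand and nilpotent on the second. We call $R=u^N(W)=\Spec(C/\ker\varphi^N)$ the \emph{stable image} of $u$. The restriction $u|_R$ is an automorphism of $R$, and
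$$\rho=(u|_R)^{-N}\circ u^N:W\to R$$
is a retraction. Put $K=\rho^{-1}(0)$. Then $u^N|_K$ is zero and $T_0W=T_0R\oplus T_0K$. The differential $du$ preserves both summands. It is invertible on $T_0R$ and nilpotent on $T_0K$.

Suppose that $W=Z\times T$ with $T=\Spec B$, and that $u$ is a morphism over $T$. Then \eqref{eq:fitting} is a decomposition of a free $B$-module. So both summands are free, and they reduce modulo the maximal ideal of $B$ to the Fitting decomposition of $u|_{Z\times0}$. Hence the stable image of $u$ is finite and free over $T$, and its fibre over $0$ is the stable image of $u|_{Z\times0}$.

\subsection{Families of automorphisms}

\begin{lem}\label{lem:trace}
Let $Z$ and $T$ be fat points with $p\nmid\ell(Z)$. Let $\gamma:Z\times T\to Z$ be a morphism such that $\gamma|_{Z\times0}$ is an automorphism of $Z$. Then $\gamma|_{0\times T}$ is zero.
\end{lem}

\begin{proof}
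Write $Z=\Spec A$ and $T=\Spec B$, and extend $\gamma^*$ to a $B$-algebra endomorphism $\Gamma$ of $A\otimes B$. It is bijective modulo the maximal ideal of $B$, so it is an automorphism. Multiplication by an element $c=\sum a_i\otimes b_i$ on the free $B$-module $A\otimes B$ has trace
$$\tr(c)=\sum\tr(a_i)\,b_i=\ell(Z)\sum a_i(0)\,b_i=\ell(Z)\cdot c|_{0\times T}.$$
Let $a$ lie in the maximal ideal of $A$. Multiplication by $\gamma^*a$ is conjugate under $\Gamma$ to multiplication by $a\otimes1$, whose trace is zero. As $\ell(Z)$ is invertible in $\K$, the function $\gamma^*a$ vanishes on $0\times T$.
\end{proof}

\subsection{The square of the Jacobian ideal}
We need two forms of a lemma of Tougeron \cite{Tou}. We include the proof because of the case $p=2$.

\begin{lem}\label{lem:tougeron}
Let $g\in\m^2$. Then $g+r\sim g$ in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $r\in\m J_g^2$;
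\item[\textup{(2)}] $r\in J_g^2$ and $J_g\subseteq\m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g_i=\partial g/\partial x_i$ and $r=\sum r_{ab}g_ag_b$, with $r_{ab}\in\m$ in case (1). If $Q$ is the quadratic part of $g$, then
$$g(x+v)=g(x)+\sum_i g_iv_i+Q(v)+\sum_{i,j}Q_{ij}(x,v)v_iv_j,\qquad Q_{ij}(0,0)=0.$$
We look for $v$ of the form $v_i=\sum_aM_{ia}g_a$. Expand $Q(v)=\sum P_{ab}(M)g_ag_b$, where the $P_{ab}$ are quadratic forms in the entries of $M$. Then $g(x+v)=g+r$ as soon as
\begin{equation}\label{eq:M}
M_{ab}+P_{ab}(M)+\sum_{i,j}Q_{ij}(x,v)M_{ia}M_{jb}=r_{ab}\quad\text{for all }a,b.
\end{equation}
At $x=0$ this system becomes $M_{ab}+P_{ab}(M)=r_{ab}(0)$.

In case (1), $M=0$ solves the latter system, and the Jacobian matrix with respect to $M$ is the identity there. In case (2), $Q=\sum c_iv_i^2$, where all $c_i$ vanish unless $p=2$. So we may take $P_{ab}=0$ for $a\neq b$ and $P_{aa}=\sum_ic_iM_{ia}^2$. The system at $x=0$ then prescribes the off-diagonal entries of $M$ and imposes one equation of degree one or two on each diagonal entry. It has a solution in $\K$, and the Jacobian matrix is again the identity.

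In both cases the formal implicit function theorem extends the solution to a solution of \eqref{eq:M}. Moreover $v_i\in\m^2$, so $x\mapsto x+v$ is a change of coordinates.
\end{proof}

Since $\m^{\mu(g)}\subseteq J_g$, part (1) contains a weak form of finite determinacy (see \cite{BGM} for a sharper bound):
\begin{equation}\label{eq:det}
g+r\sim g\quad\text{if }r\in\m^{2\mu(g)+1}.
\end{equation}

Let $W$ be a fat point in $\Spec\K[[x]]$. An \emph{envelope} of $W$ is a smooth formal subgerm $M\supseteq W$ with $T_0M=T_0W$. One obtains an envelope as the zero set of elements of the ideal of $W$ whose differentials form a basis of the annihilator of $T_0W$.

\begin{lem}\label{lem:envelope}
Let $F=f(y)+g(z)$ be an isolated singularity with $J_F\subseteq\m^2$, and let $M$ be any envelope of $Z_f\times0$. Then $F|_M\sim f$.
\end{lem}

\begin{proof}
Since $J_f\subseteq\m^2$, the tangent space of $Z_f$ is the whole $y$-space. So $M$ is a graph $z=\zeta(y)$. It contains $Z_f\times0$, so the components of $\zeta$ lie in $J_f$. Thus $F|_M=f+g(\zeta)\in f+J_f^2$, and Lemma \ref{lem:tougeron}(2) applies.
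\end{proof}

\subsection{Splitting off the Hessian}
We call a quadratic form \emph{nondegenerate} if its Hessian matrix is invertible. Such a form has Milnor number $1$. It is equivalent to a direct sum of copies of $x^2$ if $p\neq2$, and of copies of $xy$ if $p=2$, so it is determined by its number of variables.

\begin{lem}[Splitting lemma, \cite{GN}, \cite{GP}]\label{lem:splitting}
Let $g\in\m^2$, and let $k$ be the rank of the Hessian matrix of $g$ at the origin. Then $g\sim Q\oplus g_0$, where $Q$ is a nondegenerate quadratic form in $k$ variables and $g_0\in\m^2$ satisfies $J_{g_0}\subseteq\m^2$.
\end{lem}

\section{Proof of the main results}
We begin with the counterexample. The substitution below is an Eichler transformation of the Hermitian form $x^{q+1}+y^qz+yz^q$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We have $J_f=(x_1^q,\cdots,x_r^q)$ and $J_g=J_{h_i}=(y^q,z^q)$, so all these series are isolated singularities. Fix $i$, write $x=x_i$, and choose $c\in\K$ with $c^q+c+1=0$. Make the linear change of coordinates
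$$x\mapsto x+y,\qquad y\mapsto y,\qquad z\mapsto z-x+cy,$$
leaving the other variables fixed. It gives
\begin{align*}
x^{q+1}&\mapsto x^{q+1}+x^qy+xy^q+y^{q+1},\\
y^qz+yz^q&\mapsto y^qz+yz^q-x^qy-xy^q+(c+c^q)y^{q+1},\\
x^{p^i}&\mapsto x^{p^i}+y^{p^i}.
\end{align*}
Adding these, we see that $f\oplus g$ is taken to $f\oplus h_i$. The multiplicity of $g$ is $q+1$ and that of $h_i$ is $p^i$.
\end{proof}

Theorems \ref{thm:cancel} and \ref{thm:unique} rest on a comparison of two product decompositions of a fat point. Refinement statements of this kind are known in characteristic zero (compare \cite{Eph}, \cite{Hor}, \cite{HM}). For Theorem \ref{thm:cancel} it matters that part (1) below assumes nothing about three of the four factors.

\begin{prop}\label{prop:refine}
Let $P=X_1\times X_2=Z\times Z'$ be two decompositions of a fat point, with projections $e_i:P\to X_i$ and $\pi:P\to Z$.
\begin{enumerate}
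\item[\textup{(1)}] If $p\nmid\ell(Z)$, then
$$\ell(Z)=\ell(\pi(X_1))\cdot\ell(\pi(X_2)).$$
Moreover, for $\{i,j\}=\{1,2\}$, the morphism $\pi e_i$ restricts to an automorphism of $\pi(X_i)$, and some power of $\pi e_i$ is zero on $\pi(X_j)$.
\item[\textup{(2)}] If $p\nmid\ell(P)$, then $Z=(Z\cap X_1)\times(Z\cap X_2)$ as a closed subscheme of $X_1\times X_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $u_i=\pi e_i|_Z$. These are endomorphisms of $Z$ with $du_1+du_2=\id$. Let $R$ be the stable image of $u_2$, let $\rho:Z\to R$ be the retraction of Subsection \ref{sec:stable}, and put $K=\rho^{-1}(0)$. Consider the morphism
$$K\times R\to Z,\qquad(k,r)\mapsto\pi(e_1k,e_2r),$$
where the pair on the right is a point of $X_1\times X_2=P$. Its differential is $\id-du_2$ on $T_0K$ and $du_2$ on $T_0R$, so it is bijective. Thus the morphism is a closed immersion, and \eqref{eq:length} gives
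\begin{equation}\label{eq:KR}
\ell(Z)=\ell(K)\cdot\ell(R).
\end{equation}
In particular $p\nmid\ell(R)$.

Next consider
$$\gamma:R\times X_1\to R,\qquad(r,x)\mapsto\rho\pi(x,e_2r).$$
Its restriction to $R\times0$ is the automorphism $u_2|_R$. By Lemma \ref{lem:trace}, $\rho\pi|_{X_1}$ is zero, that is, $\pi(X_1)\subseteq K$. Therefore $u_1$ maps $K$ into itself. Its differential on $T_0K$ is invertible, so $u_1|_K$ is an automorphism. It follows that
$$K=u_1(K)\subseteq\pi(X_1)\subseteq K.$$
Hence $\pi(X_1)=K$. This subscheme is the stable image of $u_1$, and a power of $u_2$ is zero on it. Exchanging the indices $1$ and $2$ gives the corresponding statements for $\pi(X_2)$. In particular $\pi(X_2)=R$, and \eqref{eq:KR} is the length formula.

(2) Part (1) now applies to each of the four factors. Applied to $X_2$, it shows that $e_2\pi$ restricts to an automorphism of $e_2(Z)$. For large $N$, the morphism
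$$(e_2\pi)^Ne_2=e_2(\pi e_2)^N$$
is zero on $\pi(X_1)$. Since $e_2$ maps $\pi(X_1)$ into $e_2(Z)$, it follows that $e_2$ is zero on $\pi(X_1)$. Thus $\pi(X_1)\subseteq Z\cap X_1$. The reverse inclusion holds because $\pi$ is the identity on $Z$. By symmetry,
$$\pi(X_i)=Z\cap X_i=e_i(Z)\quad\text{for }i=1,2.$$
So $Z\subseteq e_1(Z)\times e_2(Z)=(Z\cap X_1)\times(Z\cap X_2)$. The two sides have the same length by (1), hence they are equal.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $(\xi,\eta):Z\times T\to Z\times T'$ be an isomorphism of fat points, where $p\nmid\ell(Z)$. Then there is a morphism $a:T\to Z$ such that $\xi(a(y),y)=a(y)$ on $T$.
\end{lem}

\begin{proof}
Put $u=\xi|_{Z\times0}$, and let $R=u^N(Z)$ be its stable image, with retraction $\rho:Z\to R$. We first show that $p\nmid\ell(R)$. Apply $(\xi,\eta)$ to the factor $Z$ and the first copy of $T$ in $Z\times T^N$, then to the new factor $Z$ and the second copy of $T$, and so on. This gives an isomorphism
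$$Z\times T^N\cong Z\times(T')^N$$
whose first component restricts to $u^N$ on $Z\times0$. By Proposition \ref{prop:refine}(1), $\ell(R)$ divides $\ell(Z)$.

Now consider the endomorphism
$$\Psi:Z\times T\to Z\times T,\qquad(x,y)\mapsto(\xi(x,y),y),$$
and let $\mathcal R$ be its stable image. By Subsection \ref{sec:stable}, $\mathcal R$ is finite and free over $T$, and its fibre over $0$ is $R$. The morphism $\rho\times\id:\mathcal R\to R\times T$ is the identity on this fibre, so it is an isomorphism. It turns $\Psi|_{\mathcal R}$ into an automorphism of $R\times T$ over $T$, which fixes the section $0\times T$ by Lemma \ref{lem:trace}. The corresponding section of $\mathcal R\subseteq Z\times T$ has the form $y\mapsto(a(y),y)$ and is fixed by $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
The series $g$ and $h$ have the same number of variables, and their Hessians at the origin have the same rank. By Lemma \ref{lem:splitting}, $g\sim Q\oplus g_0$ and $h\sim Q\oplus h_0$ with the same nondegenerate form $Q$. Replacing $(f,g,h)$ by $(f\oplus Q,g_0,h_0)$ does not change $\mu(f)$. So we may assume that $J_g\subseteq\m^2$. Let $m$ be the number of variables of $g$ and of $h$.

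Choose a change of coordinates $(\xi,\eta)$ such that
\begin{equation}\label{eq:equiv}
f(x)+g(y)=f(\xi(x,y))+h(\eta(x,y)).
\end{equation}
It restricts to an isomorphism $Z_f\times Z_g\to Z_f\times Z_h$. Let $a:Z_g\to Z_f$ be given by Lemma \ref{lem:fixed}, and represent it by a tuple $a(y)$ of power series without constant term. Put
$$\delta(y)=\xi(a(y),y)-a(y),\qquad b(y)=\eta(a(y),y).$$
The components of $\delta$ lie in $J_g$ by the choice of $a$. The maps $a$ and $b$ send $Z_g$ into $Z_f$ and $Z_h$ respectively, which means that
\begin{equation}\label{eq:crit}
(\partial_if)(a)\in J_g\quad\text{and}\quad(\partial_jh)(b)\in J_g\quad\text{for all }i,j.
\end{equation}
Taylor's formula now gives $f(a+\delta)-f(a)\in J_g^2$. Substituting $x=a(y)$ in \eqref{eq:equiv}, we obtain
\begin{equation}\label{eq:square}
h\circ b-g\in J_g^2.
\end{equation}
By Lemma \ref{lem:tougeron}(2), $h\circ b\sim g$.

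It remains to check that $b$ is a change of coordinates. As $J_g\subseteq\m^2$, the partial derivatives of an element of $J_g^2$ lie in $\m J_g$. So differentiating \eqref{eq:square} and using \eqref{eq:crit} gives
$$\partial_ig\equiv\sum_{j=1}^m\partial_ib_j(0)\cdot(\partial_jh)(b)\pmod{\m J_g}.$$
The ideal $J_g$ has height $m$, so it cannot be generated by fewer than $m$ elements. Hence $\partial_1g,\cdots,\partial_mg$ are linearly independent in $J_g/\m J_g$, and the matrix $(\partial_ib_j(0))$ is invertible. Therefore $h\sim h\circ b\sim g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
A decomposition exists by induction on the number of variables. Every summand of $F$ has Milnor number prime to $p$, so it can be cancelled by Theorem \ref{thm:cancel}. By Lemma \ref{lem:splitting}, an indecomposable summand either has zero Hessian at the origin or is equivalent to $x^2$ (to $xy$ if $p=2$). The number of summands of the second kind is determined by the rank of the Hessian of $F$. After cancelling them, we may assume that $J_F\subseteq\m^2$.

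Suppose that $F=f\oplus f'=g\oplus g'$ in two systems of coordinates, with $f$ indecomposable. We show that $f$ is a summand of $g$ or of $g'$. Regard $Z_f,Z_{f'},Z_g,Z_{g'}$ as subschemes of $Z_F$. By Proposition \ref{prop:refine}(2),
$$Z_f=(Z_f\cap Z_g)\times(Z_f\cap Z_{g'}).$$
Choose envelopes $M$ and $M'$ of these two factors in the coordinate spaces of $g$ and $g'$. Then $M\times M'$ is an envelope of $Z_f$, and Lemma \ref{lem:envelope} gives
$$f\sim g|_M\oplus g'|_{M'}.$$
Since $f$ is indecomposable, one of $M,M'$ is a point, say $M'$. Then $Z_f\subseteq Z_g$, and a second application of Proposition \ref{prop:refine}(2) gives
$$Z_g=Z_f\times(Z_g\cap Z_{f'}).$$
Let $M''$ be an envelope of $Z_g\cap Z_{f'}$ in the coordinate space of $f'$. Its product with the coordinate space of $f$ is an envelope of $Z_g$. So $g\sim f\oplus f'|_{M''}$ by Lemma \ref{lem:envelope}, as required.

Now let $F\sim f_1\oplus\cdots\oplus f_s\sim g_1\oplus\cdots\oplus g_t$ with all summands indecomposable. Repeated use of the previous paragraph shows that $f_1$ is a summand of some $g_j$, so $f_1\sim g_j$. We cancel this summand by Theorem \ref{thm:cancel} and conclude by induction on $s$.
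\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $F$ be an isolated singularity in $n$ variables and put $N=2\mu(F)+1$. Split the variables as $x=(y,z)$, where $y$ consists of $m$ variables. It suffices to treat the summands in $m$ variables. Let $G_n$ be the algebraic group of coordinate changes fixing the origin, taken modulo $\m^N$. Let $V\subseteq G_n$ be the closed subset of those $\phi$ for which
$$F\circ\phi\equiv g_\phi(y)+h_\phi(z)\pmod{\m^N},$$
where $g_\phi,h_\phi\in\m^2$ are polynomials of degree less than $N$. Any decomposition $F\sim g\oplus h$ gives a point $\phi\in V$ with $g_\phi\equiv g$ modulo $\m^N$. Since $\mu(g)\leq\mu(F)$, the $G_m$-orbit of $g_\phi$ in $\m^2/\m^N$ determines the class of $g$, by \eqref{eq:det}. So it is enough to show that this orbit is constant on each irreducible component of $V$.

Let $\phi_t\in V(\K[[t]])$ be an arc, with associated polynomials $g_t$ and $h_t$. We claim that $g_t$ is obtained from $g_0$ by an element of $G_m(\K[[t]])$. Put $F_0=g_0+h_0$ and $J=J_{F_0}$. By \eqref{eq:det}, $F_0\sim F$, so $\m^N\subseteq J^2$. Write
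$$\psi_t=\phi_0^{-1}\circ\phi_t=x+\sum_{s\geq1}t^s\theta_s,$$
where the $\theta_s$ are tuples of polynomials in $\m$. Then
\begin{equation}\label{eq:arc}
F_0\circ\psi_t\equiv g_t+h_t\pmod{\m^N}.
\end{equation}
Suppose that, for some $k\geq1$,
$$g_t\equiv g_0+t^kg',\qquad h_t\equiv h_0+t^kh'\pmod{t^{k+1}}.$$
If the components of $\theta_1,\cdots,\theta_{s-1}$ lie in $J$, then Taylor's formula shows that the coefficient of $t^s$ in $F_0\circ\psi_t$ is congruent to $\theta_s\cdot\nabla F_0$ modulo $J^2$. For $s<k$, equation \eqref{eq:arc} then gives $\theta_s\cdot\nabla F_0\in J^2$. The partial derivatives of $F_0$ form a regular sequence, so they are a free basis of $J/J^2$ over $A_{F_0}$ (\cite[Theorem 16.2]{Mat}). Hence the components of $\theta_s$ lie in $J$. By induction this holds for all $s<k$, and the coefficient of $t^k$ gives
$$g'+h'\in\theta_k\cdot\nabla F_0+J^2\subseteq\m J.$$
Setting $z=0$ and then $y=0$, we find $g'=\alpha(y)\cdot\nabla g_0$ and $h'=\beta(z)\cdot\nabla h_0$, where the components of $\alpha$ and $\beta$ lie in $\m$. Compose $\phi_t$ with
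$$(y,z)\mapsto(y-t^k\alpha(y),\,z-t^k\beta(z)).$$
The new arc satisfies $g_t\equiv g_0$ and $h_t\equiv h_0$ modulo $t^{k+1}$. The compositions of these corrections for $k=1,2,\cdots$ converge $t$-adically, which proves the claim.

Let $C\to V$ be a morphism from a smooth connected curve, and let $c\in C$ be a closed point with image $\phi$. Applying the claim to the completion of $C$ at $c$, we see that the generic point of $C$ is sent into the orbit of $g_\phi$. Distinct orbits are disjoint locally closed subvarieties, so this orbit does not depend on $c$. Any two points of an irreducible variety lie on an irreducible curve, and the theorem follows.
\end{proof}

We finish by showing that the example of Theorem \ref{thm:counter} with $r=1$ is typical of summands in one variable. The argument is modelled on the proof of Witt's cancellation theorem \cite{Wit}.

\begin{prop}\label{prop:onevar}
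Let $f,g,h$ be isolated singularities with $f\oplus g\sim f\oplus h$. If $f$ is a series in one variable, then $g\sim h+w^p$ for some $w\in\m$.
\end{prop}

\begin{proof}
Put $d=\mu(f)+1$. This is the smallest exponent prime to $p$ that occurs in $f$. If $d=2$, then Theorem \ref{thm:cancel} applies, so assume that $d\geq3$. Units of $\K[[x]]$ have $d$-th roots, so $f=x^d+v(x)^p$ in a suitable coordinate $x$.

Choose $(\xi,\eta)$ as in \eqref{eq:equiv}. Let $\lambda$ be the value at the origin of $\partial\xi/\partial x$ in the coordinates $(x,y)$, and let $\lambda'$ be the value at the origin of $\partial x/\partial\xi$ in the coordinates $(\xi,\eta)$. There are $d\geq3$ distinct $d$-th roots of unity, so one of them, say $\zeta$, satisfies $\zeta\neq\lambda$ and $\zeta\lambda'\neq1$. Then the hypersurface $\xi=\zeta x$ is smooth, and both $y$ and $\eta$ restrict to systems of coordinates on it. On this hypersurface,
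$$g(y)-h(\eta)=f(\zeta x)-f(x)=\big(v(\zeta x)-v(x)\big)^p.$$
Expressing the right side in the coordinates $\eta$ gives the result.
\end{proof}

\end{document}
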